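\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ca}{\mathcal C}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\type}{type}

\title[A simple proof of the $(A_p)$ criterion]{Complete interpolating sequences for Paley--Wiener spaces: a simple proof of the $(A_p)$ criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30E05, 42A50}

\begin{document}

\begin{abstract}
We give a simple proof of the theorem of Lyubarskii and Seip that characterizes the complete interpolating sequences for $L^p_\pi$, $1<p<\infty$, by Muckenhoupt's $(A_p)$ condition. The points may lie anywhere in the plane. Necessity comes from the norm of a rank-one matrix, and sufficiency from gluing two Hardy space interpolants by means of one Cauchy integral.
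\end{abstract}

\maketitle

\section{Introduction}

This paper concerns interpolation in the Paley--Wiener space $L^p_\pi$, $1<p<\infty$, the Banach space of entire functions of exponential type at most $\pi$ whose norm $\|f\|_p$ in $L^p(\R)$ is finite. A sequence $\La=\{\la_k\}$ of complex numbers $\la_k=\xi_k+i\eta_k$ is called \emph{complete interpolating} for $L^p_\pi$ if the equations
\begin{equation}\label{prob}
f(\la_k)=a_k
\end{equation}
are satisfied by exactly one $f\in L^p_\pi$ whenever
\begin{equation}\label{data}
\|a\|_\La^p:=\sum_k|a_k|^pe^{-p\pi|\eta_k|}(1+|\eta_k|)<\infty .
\end{equation}
The model example is $\La=\Z$.

When $p=2$, these are the sequences for which $\{e^{i\la_kt}\}$ is an unconditional basis of $L^2(-\pi,\pi)$. They were characterized by Pavlov \cite{P} for $\La$ in a horizontal strip, by Nikol'skii \cite{N} for $\La$ in a half-plane, and by Minkin \cite{M} in general. The underlying Hilbert space method is explained in \cite{KNP}, and Alemany and Nitzan \cite{AN} have streamlined it for real $\La$. Lyubarskii and Seip \cite{LS} settled the problem for every $p$ and arbitrary $\La$. Theirs is the simplest proof of the full result known to us, and the later generalization \cite{Gau} follows its plan.

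We give a simpler proof of their theorem, in which both main steps are replaced. For necessity, Lyubarskii and Seip construct an auxiliary sequence, show that an associated discrete Hilbert transform is bounded, and adapt an argument from \cite{HMW} to this operator. We observe instead that the quantity in the discrete $(A_p)$ condition is the norm of a rank-one matrix, which differs by the identity from a commutator of differentiation and multiplication by $z$. For sufficiency, they estimate the Lagrange series by duality. Their argument uses inner-outer factorizations of the generating function $S$, a lower bound for $|S|$ in the plane, and estimates of $S'$ at all points of $\La$. We need none of these: we solve \eqref{prob} in two overlapping half-planes and glue the solutions with one Cauchy integral. We quote only classical theorems on which \cite{LS} also rests.

Several ingredients are borrowed. The derivation of conditions (i) and (ii) below and the test function argument of Lemma~\ref{dense} follow \cite{LS}, and our Lemma~\ref{local} is a condensed form of their Lemma~2. All of these are proved here. The use of the Cauchy integral in a space weighted by $S$ goes back to \cite{P}. Correcting local interpolants by multiples of $S$ is the usual way of solving a Cousin problem; see \cite{BT} for its $\bar\partial$ form, and \cite{OS} for the use of Hardy space methods in interpolation by bounded functions of exponential type. Cancelling the denominator of a singular kernel to obtain a Muckenhoupt condition is a known device; see \cite[Chapter 16]{V} and \cite{LT}. We have not seen the last two ideas applied to the present theorem.

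\section{Preliminary facts and statement of the theorem}

Throughout, $1/p+1/q=1$, $\rho(z)=\dist(z,\La)$, and $\|f\|_\La$ is the norm \eqref{data} of $\{f(\la_k)\}$. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants. For a positive function $F$ on $\R$ and a positive sequence $w=\{w_j\}_{j\in\Z}$, the $(A_p)$ condition for $F^p$ and the discrete $(A_p)$ condition for $\{w_j^p\}$ read
\begin{equation}\label{Ap}
\|F\|_{L^p(I)}\|1/F\|_{L^q(I)}\le C|I|,\qquad
\|w\|_{\ell^p(J)}\|1/w\|_{\ell^q(J)}\le C\,\#J .
\end{equation}
Here $I$ ranges over bounded intervals and $J$ over finite blocks of consecutive integers. We use the following four classical results.

\medskip
\noindent\textbf{A} (Plancherel--P\'olya; see \cite{L}). If $f\in L^p_\pi$, then $\|f(\cdot+iy)\|_p\le e^{\pi|y|}\|f\|_p$. By Cauchy's formula it follows that $f'\in L^p_\pi$ and $\|f'\|_p\le C\|f\|_p$.

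\medskip
\noindent\textbf{B} (Carleson, Shapiro--Shields; see \cite[Chapter VII]{Gar}, \cite[Chapter IX]{K}). For points $z_k$ of the upper half-plane $\C^+$, with $y_k=\Im z_k$, the following are equivalent:
\begin{itemize}
\item[(a)] the \emph{Carleson condition} $\inf_j\prod_{k\ne j}|z_j-z_k|/|z_j-\bar z_k|>0$;
\item[(b)] $|z_j-z_k|\ge cy_j$ for $j\ne k$, and $\sum_{|z_k-x|\le r}y_k\le Cr$ for $x\in\R$, $r>0$;
\item[(c)] if $\sum|b_k|^py_k<\infty$, then $g(z_k)=b_k$ for some $g\in H^p(\C^+)$.
\end{itemize}
In this case $\sum|g(z_k)|^py_k\le C\|g\|_{H^p}^p$ for all $g\in H^p$, and the function in (c) can be chosen with $\|g\|_{H^p}^p\le C\sum|b_k|^py_k$. The same holds in any half-plane, with $y_k$ the distance to the boundary.

\medskip
\noindent\textbf{C} (Hunt--Muckenhoupt--Wheeden \cite{HMW}). Let $F^p$ satisfy $(A_p)$. Then $F/(1+|x|)\in L^p$ and $F^{-1}/(1+|x|)\in L^q$, so that
\begin{equation}\label{holder}
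\int_\R\frac{|h(x)|}{1+|x|}\,dx\le C\|Fh\|_p .
\end{equation}
If $Fh\in L^p$, the boundary values on $\R$ of the Cauchy integrals
\begin{equation}\label{cauchy}
u_\pm(z)=\frac1{2\pi i}\int_\R\frac{h(t)}{t-z}\,dt,\qquad z\in\C^\pm,
\end{equation}
satisfy $\|Fu_\pm\|_p\le C\|Fh\|_p$.

\medskip
\noindent\textbf{D} (Cartwright--Levinson; see \cite[Lectures 16, 17]{L}). Let $\Ca$ be the class of entire $f\not\equiv0$ of exponential type with $\int_\R(1+x^2)^{-1}\log^+|f|\,dx<\infty$. For $f\in\Ca$ there are real numbers $\sigma_\pm$ such that $r^{-1}\log|f(re^{\pm i\theta})|\to\sigma_\pm\sin\theta$ as $r\to\infty$ for almost every $\theta\in(0,\pi)$, and $\type f=\max(\sigma_+,\sigma_-)$. Moreover, if $\{\la_k\}$ are the zeros of $f$, then $f=ce^{i\beta z}S$, where $\beta=(\sigma_--\sigma_+)/2$ and
\begin{equation}\label{S}
S(z)=\lim_{R\to\infty}\prod_{|\la_k|<R}\Bigl(1-\frac z{\la_k}\Bigr).
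\end{equation}

Such limits are always understood to be locally uniform, with the factor $z$ for $\la_k=0$. A function $S\in\Ca$ of the form \eqref{S} has $\beta=0$, that is, $\sigma_+=\sigma_-$. Since $\sigma_\pm$ add under multiplication, we obtain
\begin{equation}\label{type}
\type(S\phi)=\type S+\type\phi,\qquad\phi\in\Ca .
\end{equation}

\medskip
We call $\La$ a \emph{two-sided Carleson sequence} if $\La\cap\C^\pm$ satisfy the Carleson condition in $\C^\pm$ and $\inf_{j\ne k}|\la_j-\la_k|>0$. We shall work in overlapping half-planes, and therefore set
\[
\Pi^\pm=\{z:\pm\Im z>-2\},\qquad \La^\pm=\{\la_k:\pm\eta_k>-1\}.
\]
The distance from $\la_k\in\La^\pm$ to $\partial\Pi^\pm$ is comparable to $1+|\eta_k|$.

\begin{lemma}\label{carl}
$\La$ is a two-sided Carleson sequence if and only if $\La^\pm$ satisfy the Carleson condition in $\Pi^\pm$. In this case, for $x\in\R$, $r\ge1$ and $s>1$,
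\begin{equation}\label{sums}
\sum_{|\la_k-x|\le r}(1+|\eta_k|)\le Cr,\qquad
\sum_{|\la_k-x|\ge r}\frac{1+|\eta_k|}{|\la_k-x|^s}\le C_sr^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\La$ be a two-sided Carleson sequence. The first bound in \eqref{sums} follows from (b) for the points with $|\eta_k|\ge1$, and from separation for the others. Summing it over dyadic annuli gives the second. Also $|\la_j-\la_k|\ge c|\eta_j|$ for $j\neq k$: use (b) if both points lie in $\C^+$ or both in $\C^-$, the other cases being trivial. By separation, $|\la_j-\la_k|\ge c(1+|\eta_j|)$. Since discs of radius less than $1$ centered on $\partial\Pi^\pm$ miss $\La^\pm$, we have verified (b) for $\La^\pm$ in $\Pi^\pm$.

Conversely, passing from $\Pi^\pm$ to $\C^\pm$ only increases the products in (a). Separation follows from (b), because two points at distance less than $2$ lie both in $\La^+$ or both in $\La^-$.
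\end{proof}

Let $X^\pm$ be the space of functions $g$ with $e^{\pm i\pi z}g\in H^p(\Pi^\pm)$, normed accordingly. By A, the space $L^p_\pi$ embeds continuously in both. By B and Lemma~\ref{carl}, $\La$ is a two-sided Carleson sequence exactly when every $a$ satisfying \eqref{data} admits functions $g_\pm\in X^\pm$ with
\begin{equation}\label{gpm}
g_\pm(\la_k)=a_k,\qquad\la_k\in\La^\pm .
\end{equation}
In that case we may arrange that $\|g_\pm\|_{X^\pm}\le C\|a\|_\La$, and we have $\|f\|_\La\le C\|f\|_p$ for all $f\in L^p_\pi$.

If $\La$ is complete interpolating, the solution of \eqref{prob} serves as both $g_+$ and $g_-$. So $\La$ is a two-sided Carleson sequence, and the inverse mapping theorem gives
\begin{equation}\label{iso}
\|f\|_p\asymp\|f\|_\La,\qquad f\in L^p_\pi .
\end{equation}
The next lemma then shows that $\rho$ is bounded on $\R$. Its weaker hypothesis will be useful in Section~4.

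\begin{lemma}\label{dense}
Let $\La$ be a two-sided Carleson sequence, and suppose that $\|f/(1+\rho)\|_p\le C\|f\|_\La$ for all $f\in L^p_\pi$. Then $\rho$ is bounded on $\R$.
\end{lemma}

\begin{proof}
Suppose $\rho(x)\ge1$, and take $f(z)=(z-x)^{-2}\sin^2\frac\pi2(z-x)$. On $[x-1,x+1]$ we have $f\ge1$ and $1+\rho\le3\rho(x)$. Since $|f(\la_k)|\le e^{\pi|\eta_k|}|\la_k-x|^{-2}$, the hypothesis and \eqref{sums} give $\rho(x)^{-p}\le C\rho(x)^{1-2p}$. Thus $\rho(x)^{p-1}\le C$.
\end{proof}

The discrete $(A_p)$ condition depends on how a sequence is numbered, so we make our convention explicit. A \emph{relatively dense subsequence} of a separated sequence $\La$ is a sequence $\Gamma=\{\gamma_j\}_{j\in\Z}$ of distinct points of $\La$ such that, for some $r\ge1$,
\begin{equation}\label{Gamma}
|\Im\gamma_j|\le r,\qquad 0\le\Re\gamma_{j+1}-\Re\gamma_j\le r .
\end{equation}
This includes the subsequences constructed in \cite{LS}. If $\rho\le r_0$ on $\R$, we get one by choosing $\gamma_j$ within distance $r_0$ of $4r_0j$.

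A complete interpolating sequence also has a \emph{generating function}. Let $f_0\in L^p_\pi$ equal $1$ at $\la_0$ and $0$ on the rest of $\La$, and put $\Phi=(z-\la_0)f_0\in\Ca$. If $\Phi$ had a multiple zero $\mu$, or a zero $\mu\notin\La$, then $\Phi/(z-\mu)$ would be a nonzero element of $L^p_\pi$ vanishing on $\La$. Hence, by D, the limit \eqref{S} over $\La$ exists and $\Phi=ce^{i\beta z}S$ with $\beta$ real. So $S/(1+|x|)\in L^p(\R)$, and $\sigma:=\type S\le\pi$ by \eqref{type}. In fact $\sigma=\pi$, for otherwise $z^{-1}S(z)\sin((\pi-\sigma)z)$ would be a nonzero element of $L^p_\pi$ vanishing on $\La$. In particular, $S(z)/(z-\la_k)\in L^p_\pi$ for every $k$.

We can now state the result.

\begin{theorem}[Lyubarskii--Seip]\label{main}
Let $1<p<\infty$. The sequence $\La$ is complete interpolating for $L^p_\pi$ if and only if
\begin{itemize}
\item[(i)] $\La$ is a two-sided Carleson sequence;
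\item[(ii)] the limit \eqref{S} exists and is an entire function of exponential type $\pi$;
\item[(iii)] for some relatively dense subsequence $\Gamma$, the sequence $\{|S'(\gamma_j)|^p\}$ satisfies the discrete $(A_p)$ condition.
\end{itemize}
The statement remains true if \textup{(iii)} is replaced by
\begin{itemize}
\item[(iii$'$)] $F^p$ satisfies the $(A_p)$ condition, where $F(x)=|S(x)|/\dist(x,\La)$.
\end{itemize}
\end{theorem}

Section 3 shows that a complete interpolating sequence satisfies (iii), in fact for every $\Gamma$, and that (i)--(iii) imply (iii$'$). Section 4 closes the circle. Relative density of $\La$ is not assumed in (iii$'$); it will be deduced.

\section{Proof of Theorem \ref{main}: Necessity}

Let $\La$ be complete interpolating. Conditions (i) and (ii), and the existence of a relatively dense subsequence, were established above. Take any such subsequence $\Gamma$ and a block $J$ of $n$ consecutive integers. For $c\in\ell^p(J)$, put
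\[
f(z)=\sum_{k\in J}c_k\frac{S(z)}{S'(\gamma_k)(z-\gamma_k)},\qquad
Dc=\{f'(\gamma_j)\}_{j\in J}.
\]
The function $f\in L^p_\pi$ equals $c_k$ at $\gamma_k$, $k\in J$, and vanishes on the rest of $\La$. As $\Gamma$ lies in a strip, \eqref{iso} and A give
\[
\|Dc\|_{\ell^p}\le C\|f'\|_p\le C\|f\|_p\le C\|c\|_{\ell^p},
\]
with constants independent of $J$. The off-diagonal entries of the matrix $D$ are
\[
D_{jk}=\frac{S'(\gamma_j)}{S'(\gamma_k)(\gamma_j-\gamma_k)} .
\]
Fix $m\in J$, and let $M$ be the diagonal matrix with entries $\gamma_j-\gamma_m$. Then $\|M\|\le Cn$ by \eqref{Gamma}, and
\[
\mathrm{Id}+MD-DM=\Bigl(\frac{S'(\gamma_j)}{S'(\gamma_k)}\Bigr)_{j,k\in J}.
\]
The left side has norm at most $Cn$ on $\ell^p(J)$. The right side has rank one, and its norm is
\[
\Bigl(\sum_{j\in J}|S'(\gamma_j)|^p\Bigr)^{1/p}\Bigl(\sum_{k\in J}|S'(\gamma_k)|^{-q}\Bigr)^{1/q}.
\]
This proves (iii).

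From now on we assume only (i)--(iii). The passage to (iii$'$) rests on a local estimate.

\begin{lemma}\label{local}
We have $F(x)\asymp|S'(\gamma_j)|$ for $x\in I_j:=[\Re\gamma_j,\Re\gamma_{j+1}]$, uniformly in $j$.
\end{lemma}

Granting the lemma, let $I$ be an interval and $J$ the block of those $j$ for which $I_j$ meets $I$. By separation, $\#J\le C(1+|I|)$. Each $I\cap I_j$ has length at most $\min(r,|I|)$, so (iii) yields
\[
\|F\|_{L^p(I)}\|1/F\|_{L^q(I)}\le C\min(r,|I|)\,\#J\le C|I| ,
\]
which is (iii$'$).

\begin{proof}[Proof of Lemma \ref{local}]
The disc $\Delta=\{|z-x|\le2r\}$ contains $\gamma_j$ and $\gamma_{j+1}$. Write $S=PT$, where $P(z)=\prod_{|\la_k-x|\le6r}(z-\la_k)$. By \eqref{sums}, $P$ has a bounded number of factors. For $z\in\Delta$ one of them has modulus $\rho(z)$, and by separation the others have modulus $\asymp1$. Hence $|T|\asymp|S|/\rho$ on $\Delta$. In particular, $|T(x)|\asymp F(x)$, and $|T|\asymp|S'|$ at $\gamma_j$ and $\gamma_{j+1}$.

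Differentiating \eqref{S} logarithmically and using \eqref{sums} with $s=2$, we find that
\[
\Im\frac{T'}{T}(x)=\sum_{|\la_k-x|>6r}\frac{\eta_k}{|x-\la_k|^2},\qquad
\Bigl(\frac{T'}{T}\Bigr)'(z)=-\sum_{|\la_k-x|>6r}\frac1{(z-\la_k)^2}
\]
are bounded, uniformly in $x$ and $z\in\Delta$. Taylor's formula, with $b=\Re(T'/T)(x)$, therefore gives
\[
\log|T(z)|=\log|T(x)|+b\,\Re(z-x)+O(1),\qquad z\in\Delta .
\]
Since $\Re\gamma_j\le x\le\Re\gamma_{j+1}$, the number $\log|T(x)|$ lies between $\log|T(\gamma_j)|$ and $\log|T(\gamma_{j+1})|$, up to a bounded error. These two numbers differ by $O(1)$, by (iii) applied to the block $\{j,j+1\}$.
\end{proof}

\section{Proof of Theorem \ref{main}: Sufficiency}

Assume (i), (ii) and (iii$'$). Since $|S(x)|\le(\rho(0)+|x|)F(x)$ and $F/(1+|x|)\in L^p$, we have $S\in\Ca$. The points of $\La$ near the real axis are handled by the following lemma.

\begin{lemma}\label{schwarz}
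If $g$ is holomorphic for $|\Im z|<2$ and vanishes at the points of $\La$ with $|\eta_k|<1$, then
\[
\|g/\rho\|_p^p\le C\iint_{|y|<2}|g(x+iy)|^p\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $m(x)$ be the supremum of $|g|$ over the disc $|z-x|<1$. Then $|g(x)|\le m(x)\rho(x)$. This is trivial if $\rho(x)\ge1$, and is Schwarz's lemma otherwise. By subharmonicity, $m(x)^p$ is at most the area integral of $|g|^p$ over $|z-x|<2$. Now integrate in $x$.
\end{proof}

\emph{Gluing.} Let $a$ satisfy \eqref{data}, and choose $g_\pm$ as in \eqref{gpm} with $\|g_\pm\|_{X^\pm}\le C\|a\|_\La$. The two functions agree at the points of $\La$ in the strip $|\Im z|<1$, so
\[
h=(g_+-g_-)/S
\]
is holomorphic in this strip. Let $u_\pm$ be the Cauchy integrals \eqref{cauchy} of $h$. By C and Lemma~\ref{schwarz},
\begin{equation}\label{u}
\|Fu_\pm\|_p\le C\|Fh\|_p=C\|(g_+-g_-)/\rho\|_p\le C\|a\|_\La .
\end{equation}
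Deforming the path of integration locally, we see that $u_\pm$ continue analytically across $\R$, and that $u_+-u_-=h$ near $\R$. Consequently
\begin{equation}\label{glue}
f=\begin{cases}g_+-Su_+,&\Im z\ge0,\\ g_--Su_-,&\Im z\le0,\end{cases}
\end{equation}
is an entire function. It satisfies \eqref{prob}, because $S$ vanishes on $\La$. On $\R$ we have $|f|\le|g_+|+\rho F|u_+|$, whence
\begin{equation}\label{weak}
\|f/(1+\rho)\|_p\le C\|a\|_\La .
\end{equation}

For $z=x+iy\in\C^\pm$ we have $|g_\pm(z)|\le Ce^{\pi|y|}$ and, by \eqref{holder}, $|u_\pm(z)|\le C(1+|z|)/|y|$. Thus, for each $\varepsilon>0$,
\[
\log|f(z)|\le(\pi+\varepsilon)|z|+\log(1/|y|)+C_\varepsilon .
\]
Averaging the subharmonic function $\log|f|$ over discs of radius $1$ removes the middle term. So $f$ has exponential type at most $\pi$.

\medskip
\emph{Uniqueness.} We claim that any solution $\tilde f\in L^p_\pi$ of \eqref{prob} equals $f$. The function $\phi=(\tilde f-f)/S$ is entire, and it is of exponential type because $\tilde f-f$ and $S$ are (Lindel\"of's theorem; see \cite{L}). On $\R$,
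\[
F|\phi|\le|\tilde f-g_+|/\rho+F|u_+| .
\]
The right side is in $L^p$, by Lemma~\ref{schwarz} and \eqref{u}. So \eqref{holder} gives
\begin{equation}\label{phi}
\int_\R\frac{|\phi(x)|}{1+|x|}\,dx<\infty .
\end{equation}
If $\phi\not\equiv0$, then $\phi\in\Ca$, and \eqref{type} shows that $\pi+\type\phi=\type(\tilde f-f)\le\pi$. The entire function $z^{-1}\int_0^z\phi$ then has type zero, and it tends to $0$ along $\R$ by \eqref{phi} and dominated convergence. By the Phragm\'en--Lindel\"of and Liouville theorems it vanishes identically, a contradiction. The claim follows.

\medskip
\emph{Conclusion.} Every $\tilde f\in L^p_\pi$ has $\|\tilde f\|_\La<\infty$, and by the claim it equals the function \eqref{glue} built from its own values. Hence \eqref{weak} is the hypothesis of Lemma~\ref{dense}, and $\rho$ is bounded on $\R$. Returning to an arbitrary $a$, we now see from \eqref{weak} that $f\in L^p_\pi$. Thus \eqref{prob} has exactly one solution in $L^p_\pi$, and Theorem~\ref{main} is proved. \qed

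\end{document}
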